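# A continuous Bose glass in two-color incommensurate superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground state of the softcore Bose-Hubbard chain in the sum of two incommensurate periodic potentials. Simulations have suggested that the second color removes the incommensurate band insulators produced by the first. We prove this at small, fixed hopping $J$ when the second color has a typical smooth profile. Throughout the chosen range of fillings the density has no plateau, the compressibility is bounded below independently of $J$, and the one-body density matrix decays exponentially at every chemical potential. For two pure cosines, including the case of equal intensities, we prove that no plateau is wider than $\exp(-J^{-c})$, and that a typical distortion of that size removes all of them. The main tool is a correlation inequality valid for any repulsion and any site potential.

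---

Bosons in a random potential can be insulating and compressible at once, forming a Bose glass (BG) [1,2]. Cold-atom experiments often replace the random potential by a standing wave incommensurate with the lattice [3]. It is therefore important to know how much of the BG a quasi-periodic (QP) potential reproduces.

A single color leaves gaps. For hardcore bosons this follows from the Cantor spectrum of the one-particle problem [4]. For softcore bosons, Roscilde [5] found by quantum Monte Carlo that the BG alternates with incommensurate band insulators (IBI), which appear as density plateaus; see also Refs. [6,7]. With a second cosine he found a nonzero compressibility at all sampled chemical potentials, and he suggested that two colors suffice to imitate disorder [5,8]. Simulations on a finite chain and a finite parameter grid cannot, however, exclude narrow plateaus.

The closest rigorous results concern free or weakly interacting fermions. Chulaevsky and Sinai [9] conjectured that a generic strong two-frequency potential gives a one-particle spectrum without gaps. Goldstein, Schlag and Voda [10] proved this for a class of analytic potentials, whose genericity is addressed in Ref. [11]. Their class contains $\cos x+s\cos y$ for $s\neq0,\pm1$, which leaves out the equal intensities of Ref. [5]. For one color and weak interactions, Mastropietro proved ground-state localization at suitable chemical potentials, and the persistence of gaps [12]. We know of no theorem that excludes plateaus for an interacting gas in a QP potential.

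Here we prove such a theorem for the softcore chain, with no cutoff on the occupation numbers. Section I states the results, and Section II derives the correlation inequality. Sections III and IV show that two conditions on resonances imply localization and compressibility. Section V verifies these conditions, and Section VI concludes.

## I. Model and results

We take the repulsion $U=1$ as the unit of energy. On a finite interval $\Lambda\subset\mathbb Z$, and for $0<J\le1$,

$$H_\Lambda(u)=-J\sum_{x,x+1\in\Lambda}(b_x^\dagger b_{x+1}+{\rm h.c.})+\sum_{x\in\Lambda}\Big[\tfrac12n_x(n_x-1)+u_xn_x\Big],$$

$$u_x=v_1(\theta_1+x\alpha_1)+v_2(\theta_2+x\alpha_2)-\mu .$$

The profiles $v_1,v_2$ are $C^1$ functions of period 1, and $v_1$ is not constant. Let $-P_\Lambda(u)$ be the lowest energy over all particle numbers. We write $\langle\cdot\rangle_\Lambda$ for the zero-temperature limit of the Gibbs state, and $\rho_\Lambda(x)=\langle n_x\rangle_\Lambda$. The pressure and density are

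$$p(\mu)=\lim_{|\Lambda|\to\infty}\frac1{|\Lambda|}\int d^2\theta\,P_\Lambda(u),\qquad n(\mu)=p'(\mu+0).$$

The limit exists because cutting a bond costs a bounded energy, by Eq. (3) below. If $1,\alpha_1,\alpha_2$ are rationally independent, equidistribution makes the phase average unnecessary.

At $J=0$ the chain is compressible on

$$\mathcal M=\bigcup_{m=0}^\infty\big(m+\min v_1+\min v_2,\ m+\max v_1+\max v_2\big).$$

The two-color potential of Ref. [5] has $v_1=v_2=\frac12\cos2\pi\theta$. In that case $\mathcal M=(-1,\infty)$, which covers all nonzero fillings.

We call an interval $I$ of chemical potentials a *continuous BG with constant* $\kappa>0$ if it has two properties.

(i) The density is continuous on $I$, and for all $\mu<\mu'$ in $I$,
$$n(\mu')-n(\mu)\ge\kappa(\mu'-\mu).\tag{1}$$

(ii) For every $\mu\in I$, almost every $\theta$, and all intervals $\Lambda\ni x,y$,
$$0\le\langle b_x^\dagger b_y\rangle_\Lambda\le C_{x,\theta,\mu}\,e^{-c|x-y|},\qquad c>0.\tag{2}$$

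Typical profiles are defined through the almost surely smooth function

$$g(\theta)=\sum_{j\ge0}e^{-\ln^2(1+j)}\,(\xi_j\cos2\pi j\theta+\xi_j'\sin2\pi j\theta),$$

with independent standard Gaussian coefficients. The function $g$ is drawn once, so the potential remains a sum of two periodic functions. A number $\alpha$ is *Diophantine* if ${\rm dist}(x\alpha,\mathbb Z)\ge c|x|^{-\tau}$ for some $c,\tau>0$ and all integers $x\ne0$.

**Theorem 1 (typical profile).** *Let $\alpha_2$ be Diophantine and let $v_2=v_2^0+\varepsilon g$, with any $v_2^0\in C^1$ and $\varepsilon>0$. For almost every $g$ and every compact interval $I\subset\mathcal M$, there are $\kappa,J_0>0$ such that $I$ is a continuous BG with constant $\kappa$ for all $0<J<J_0$.*

**Theorem 2 (two cosines).** *Let $v_i=V_i\cos2\pi\theta$ with $V_1,V_2>0$, and let $I\subset\mathcal M$ be a compact interval. In each case below there are $\kappa,c,J_0>0$ such that the statement holds for $0<J<J_0$, with $\varepsilon=\exp(-J^{-c})$.*

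*(a) If $\alpha_1+\alpha_2$ and $\alpha_1-\alpha_2$ are Diophantine, Eq. (1) holds whenever $\mu'-\mu\ge\varepsilon$. Hence no plateau in $I$ is wider than $\varepsilon$.*

*(b) For almost every $(\alpha_1,\alpha_2)$, replacing $v_2$ by $v_2+\varepsilon g$ makes $I$ a continuous BG with constant $\kappa$, with probability at least $1-\varepsilon$.*

Throughout, $K$ is an integer that exceeds $\sup|u_x|$ and the $C^1$ norms of the profiles by at least 3. It then also bounds all the shifted potentials used below. The norm $\|u\|$ is the supremum norm. Constants $C,c$ do not depend on $J$, on the phases, or on any length scale.

## II. Locality of the softcore ground state

### A. Addition energies

Any ground state obeys $\langle b_x^\dagger[H,b_x]\rangle\ge0$, that is,

$$\langle n_x(n_x-1)\rangle+u_x\rho(x)\le J\sum_{y=x\pm1}\langle b_x^\dagger b_y\rangle .$$

At a site of maximal density the right side is at most $2J\rho(x)$. Therefore, at every site,

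$$\rho_\Lambda(x)+1\le R:=K+4.\tag{3}$$

For an interval $S$, the function $\lambda\mapsto P_S(u-\lambda)$ is convex and piecewise linear, and its slope is the particle number. We call its kinks *addition energies*. A kink is *simple* if the slope jumps by one. Let $\Delta_S(u)$ be the distance from 0 to the nearest addition energy, truncated at 1. Then

$$|\Delta_S(u,J)-\Delta_S(u',J')|\le4R|S|\,\big(\|u-u'\|+2|J-J'|\big).\tag{4}$$

Indeed, by Eq. (3) the two convex functions differ on $[-1,1]$ by at most a quarter of the right side. The first is linear on $[-\Delta_S,\Delta_S]$. If the second has a kink at $\lambda$ in this interval, its second difference at $\lambda$ with step $\Delta_S-|\lambda|$ is at least $\Delta_S-|\lambda|$. This gives Eq. (4).

If $\Delta_S>0$, the ground state is unique by the Perron-Frobenius theorem. With $E$ its energy, define

$$\chi_S(x,y)=\langle b_y(H_S-E)^{-1}b_x^\dagger\rangle_S+\langle b_x^\dagger(H_S-E)^{-1}b_y\rangle_S .$$

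This susceptibility is symmetric in $x,y$, and $\chi_S\le2R/\Delta_S$.

### B. Comparison with a subchain

For intervals $S\subset\Lambda$, let $\partial S$ be the set of neighboring pairs $(a,a')$ with $a\in S$ and $a'\in\Lambda\setminus S$.

**Lemma 1.** *Let $\Delta_S>0$, $x\in S$ and $y\in\Lambda\setminus S$. Then*

$$\max\big\{\langle b_x^\dagger b_y\rangle_\Lambda,\ |\rho_\Lambda(x)-\rho_S(x)|\big\}\le RJ\sum_{\partial S}\chi_S(x,a).\tag{5}$$

*If also $\Delta_\Lambda>0$, then*

$$0\le\chi_\Lambda(x,y)\le J\sum_{\partial S}\chi_S(x,a)\,\chi_\Lambda(a',y).\tag{6}$$

Equation (6) has the form of the Simon-Lieb inequality for classical ferromagnets [13]. The proof adapts the path switching used in that setting, and is related to the loop representations of quantum spin systems [14].

*Proof.* We work at inverse temperature $\beta$. All expansions below have nonnegative terms. They converge at fixed particle number, and the repulsion makes the sum over particle numbers finite.

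*One site.* Put two independent replicas $b_1,b_2$ on a site. A *leg* is a creation or annihilation operator inserted at a given imaginary time. Its *spin* $\sigma=\pm1$ is the change it produces in $n_1-n_2$. For a leg of given type, the spin and the replica label determine each other. We claim that the time-ordered trace with given legs equals

$$\sum_\pi w(\pi)\prod_{\{i,j\}\in\pi}\mathbf 1[\sigma_i=-\sigma_j].\tag{7}$$

Here $\pi$ runs over the pairings of the legs. The weight $w(\pi)\ge0$ depends on their times and types, but not on their spins.

To see this, set $\bar n=n_1+n_2$ and $\Pi=\frac12(b_1b_2+b_2b_1)$. The Hamiltonian of the two replicas is

$$\tfrac12\bar n(\bar n-1)+u\bar n-\Pi^\dagger\Pi .$$

Fix $\bar n=l$ at time zero. The first two terms then give a positive factor independent of the spins. Expand in $\Pi^\dagger\Pi$, which gives positive coefficients. Write the trace of each resulting product $O$ as

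$$\frac1{l!}\sum_{i_1,\dots,i_l\in\{1,2\}}\langle0|b_{i_1}\cdots b_{i_l}\,O\,b^\dagger_{i_l}\cdots b^\dagger_{i_1}|0\rangle ,$$

and apply Wick's theorem. Every contraction links two operators of opposite spin. So does every $\Pi$, every $\Pi^\dagger$ and every repeated index, and for these both spin assignments are summed. A closed chain of links therefore gives a factor 2. An open chain has an odd number of links, so it forces the two legs at its ends to have opposite spins. This proves Eq. (7).

*Switching.* Let $G_\Lambda(x,s;y,t)=\langle{\rm T}\,b_y(t)b_x^\dagger(s)\rangle$ at inverse temperature $\beta$, and let $Z_\Lambda$ be the partition function. Place replica 1 on $\Lambda$ and replica 2 on $S$. Expand $Z_\Lambda Z_SG_\Lambda(x,0;y,t)$ in $J$, allowing any $y\in\Lambda$ for the moment.

Each hop has two legs of opposite spin. A hop inside $S$ may belong to either replica, while all other hops belong to replica 1. The traces factorize over sites, and we insert Eq. (7) at each site of $S$.

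The pairings and the hops inside $S$ join the legs in $S$ into loops and paths. The path starting at the source $b_x^\dagger$ has an odd number of links, so it ends on a leg of spin $-1$. This leg belongs to replica 1. It is therefore either the source $b_y$ or the departure of a boundary hop $a\to a'$.

Reverse all spins on this path. The weight is unchanged, and both ends move to replica 2. In the second case, regard the two legs of the boundary hop as sources. The map is injective, because the path can be retraced. Hence

$$G_\Lambda(x,0;y,t)\le G_S(x,0;y,t)+J\sum_{\partial S}\int_0^\beta ds\,G_S(x,0;a,s)\,G_\Lambda(a',s;y,t),$$

where the first term is absent if $y\notin S$.

For $y\in S$ we may instead start with both sources in replica 2. The path then ends at $b_y$ or at the arrival of a hop $a'\to a$. The same map gives

$$G_S(x,0;y,t)\le G_\Lambda(x,0;y,t)+J\sum_{\partial S}\int_0^\beta ds\,G_\Lambda(x,0;a',s)\,G_S(a,s;y,t).$$

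*Zero temperature.* The Cauchy-Schwarz inequality and convexity in $t$ give $0\le G_\Lambda\le\max_x\langle n_x+1\rangle$. When the ground state is unique, the spectral representation gives $\int_0^\beta G\,dt\to\chi$ as $\beta\to\infty$. The two inequalities at equal times thus yield Eq. (5). Integrating the first over $t$ yields Eq. (6). ∎

Equation (5) requires no gap in the large system $\Lambda$. This is what makes it usable in a gapless phase.

## III. From sparse resonances to localization

We follow the multiscale strategy of Anderson localization [15]. Let $L_0=0$ and let $L_1$ be a sufficiently large integer. For $k\ge1$ set $L_{k+1}=L_k^2$ and $\delta_k=e^{-\sqrt{L_k}}$. We choose $\delta_0$ later, subject to

$$\delta_1\le\delta_0\le\tfrac14,\qquad J\le\delta_0/L_1^2.\tag{8}$$

Define

$$\Lambda_k(x)=[x-L_k,x+L_k],\qquad W_k=[-3L_{k+1},3L_{k+1}],\qquad r_k=\frac{\delta_k}{4R(2L_k+1)}.$$

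Note that $r_{k+1}\le r_k/4$.

An interval $S$ is *$k$-resonant* if $|S|\le2L_k+1$ and $\Delta_S(u)<2\delta_k$. A site $x$ is *$k$-regular* if $\Lambda_k(x)$ contains no such interval. In that case Eq. (4) gives $\Delta_S(u')\ge\delta_k$ for all $S\subset\Lambda_k(x)$ and $\|u'-u\|\le r_k$.

With $M=4K+9$, the two conditions on resonances at a given $\mu$ are the following.

- **(A$_k$)** For every $\theta$, the interval $W_k$ contains fewer than $M$ disjoint $k$-resonant intervals.
- **(B$_k$)** Call $\theta_2$ *$k$-bad* if, for some $\theta_1$, $W_k$ contains two disjoint $k$-resonant intervals. The $k$-bad values have measure at most $1/L_{k+1}$.

Since it holds for all phases, (A$_k$) also applies to the translates of $W_k$.

**Lemma 2.** *There are rates $2=\gamma_0\ge\gamma_1\ge\dots\ge1$ with the following property. Assume (A$_j$) for $j<k$. Let $x_0$ be $k$-regular, let $S\subset\Lambda_k(x_0)$ be an interval, and let $\|u'-u\|\le r_k$. Then, in the potential $u'$ and for sites in $S$,*

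$$2J\chi_S(x_0,x_0\pm L_k)\le e^{-\gamma_k(L_k+1)},\tag{9}$$

$$\chi_S(x,y)\le e^{-\gamma_{k-1}|x-y|+C\sqrt{L_k}}\qquad(k\ge1).\tag{10}$$

*Proof.* For $k=0$ the left side of Eq. (9) is at most $4RJ/\delta_0\le e^{-2}$.

Let $k\ge1$ and $x\le y$. Put $F(s)=\chi_S(s,y)$ and $\Gamma=2R/\delta_k$. Then $F\le\Gamma$, and Eq. (6) for the subchain $S\cap(-\infty,t-1]$ gives

$$F(s)\le\Gamma F(t)\qquad(s<t\le y).\tag{11}$$

Set $d=L_{k-1}+1$ and $q=e^{-\gamma_{k-1}d}$. By (A$_{k-1}$), the sites of $S$ that are not $(k-1)$-regular are covered by fewer than $M$ intervals of length $Cd$. The rest of $[x,y]$ consists of at most $M$ regular stretches.

Fill such a stretch with points $s_j=s_0+jd$, $0\le j\le l$. Equation (6) and the induction hypothesis give $F(s_j)\le q\max F(s_{j\pm1})$ for $0<j<l$. By iteration,

$$F(s_j)\le\max\{q^jF(s_0),\,q^{l-j}F(s_l)\}.$$

Let $j$ be the least integer with $\Gamma q^j<1$. If $j\le l$, combining this bound with $F(s_0)\le\Gamma F(s_j)$ gives

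$$F(s_0)\le\Gamma q^{l-j}F(s_l)\le\Gamma^2q^{l-1}F(s_l).$$

If $j>l$, the final bound follows directly from Eq. (11).

Multiply these bounds over the stretches, and use Eq. (11) between them. Since $d+\ln\Gamma\le C\sqrt{L_k}$, we obtain Eq. (10). Equation (9) follows with $\gamma_k=\gamma_{k-1}-C/\sqrt{L_k}$. The total loss of rate is below 1 for large $L_1$. ∎

The density at a regular site is nearly frozen. Let $x\in\Lambda$ be $k$-regular, and let $u'-\lambda$ and $u'-\lambda'$ be within $r_k$ of $u$. The subchain $\Lambda\cap\Lambda_k(x)$ has the same ground state in both potentials. Equation (5) therefore gives

$$|\rho_\Lambda(x;u'-\lambda)-\rho_\Lambda(x;u'-\lambda')|\le e_k,\tag{12}$$

with $e_0=C/L_1^2$ and $e_k=Ce^{-L_k}$ for $k\ge1$.

**Proposition 1.** *If (A$_k$) holds at $\mu$ for all $k$, then $n$ is continuous at $\mu$, and Eq. (2) holds for almost every $\theta$.*

*Proof.* For $k\ge1$, at most $CL_k$ sites of $\Lambda_{k+1}(0)$ fail to be $k$-regular. By translation invariance, a given site fails for a set of phases of measure at most $C/L_k$. By Eq. (12), a jump of $n$ at $\mu$ is at most $e_k+C/L_k$, which tends to zero.

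By the Borel-Cantelli lemma, for almost every $\theta$ each site $x$ is $k$-regular for all large $k$. Let $L_{k-1}<|x-y|\le L_k$ with $k$ large. We apply Eq. (5) twice.

- With $S=\Lambda\cap\Lambda_{k-1}(x)$, Eq. (9) gives $\langle b_x^\dagger b_y\rangle_\Lambda\le Re^{-L_{k-1}}$.
- With $S=\{s\in\Lambda:|s-x|<|y-x|\}$, Eq. (10) gives $\langle b_x^\dagger b_y\rangle_\Lambda\le e^{-|x-y|+CL_{k-1}}$.

The smaller of these bounds is at most $Re^{-|x-y|/(C+1)}$. ∎

## IV. Removal of the incompressible regions

At $J=0$, the phases for which the origin is about to accept a particle form a curve in the $(\theta_1,\theta_2)$ torus. We show that a fixed portion of this curve survives at all scales. This is the many-body counterpart of the mechanism of Refs. [9,10].

### A. The dressed level

Write $\Lambda_k=\Lambda_k(0)$. We say that *shell $k$ is clear* if all sites with $2L_k<|x|\le2L_{k+1}$ are $k$-regular.

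Let $k\ge1$, let shell $k-1$ be clear, and assume (A$_j$) for $j<k-1$. For $\|u'-u\|\le r_k$, $|x|\le L_k/2$ and any $\Lambda\supset\Lambda_k$, we have

$$|\rho_\Lambda(x;u')-\rho_{\Lambda_k}(x;u')|\le e^{-L_k/3}/\Delta_{\Lambda_k}(u').\tag{13}$$

To prove this, let $F(s)=\chi_{\Lambda_k}(s,x)\le2R/\Delta_{\Lambda_k}$ and $d=L_{k-1}+1$. For $|s|>L_k/2+L_{k-1}$, Eqs. (6) and (9) give $F(s)\le e^{-d}\max F(s\pm d)$, where the maximum is over sites of $\Lambda_k$. Iterating from $s=\pm L_k$ gains a factor $e^{-L_k/2+L_{k-1}}$. Equation (5) then gives Eq. (13). For $k=0$ and $x=0$, Eq. (5) directly gives the bound $CJ/\Delta_{\Lambda_0}$.

We say that $\Lambda_k$ has a *single level* $f_k$ if $f_k$ is its only addition energy in $[-r_k/2,r_k/2]$, is simple, and satisfies $|f_k|\le r_k/4$.

Let $z_k(x)$ be the jump of $\rho_{\Lambda_k}(x)$ across a simple addition energy $f_k$, extended by zero outside $\Lambda_k$. This is the quasi-particle density of Ref. [5]. Locally, $f_k$ is the difference of two nondegenerate ground-state energies at fixed particle numbers. It is therefore smooth in the potential, and the Hellmann-Feynman theorem gives $\partial f_k/\partial u_x=z_k(x)$.

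**Lemma 3.** *Assume (A$_j$) for $j<k$, and let shells $0,\dots,k$ be clear for $u$. Suppose that $\|u'-u\|\le r_k/2$ and that $\Lambda_k$ has a single level $f_k$ for $u'$. Then $\Lambda_{k+1}$ has exactly one addition energy $f_{k+1}$ in $(-r_k/3,r_k/3)$. It is simple, and*

$$|f_{k+1}-f_k|\le r_k/100,\qquad\sum_x|z_{k+1}(x)-z_k(x)|\le\eta_k,$$

*where $\sum_k\eta_k\le\frac12$.*

*Proof.* In $(-r_k/3,r_k/3)$ choose $\lambda_-<f_k-r_k/100$ and $\lambda_+>f_k+r_k/100$, avoiding the addition energies of $\Lambda_{k+1}$. Then $\Delta_{\Lambda_k}(u'-\lambda_\pm)\ge r_k/100$. Let $\zeta(x)$ be the change of $\rho_{\Lambda_{k+1}}(x)$ from $u'-\lambda_-$ to $u'-\lambda_+$. There are three regions.

- For $|x|\le L_k/2$, Eq. (13) gives $|\zeta-z_k|\le Ce^{-L_k/3}/r_k$. If $k=0$, the bound is $CJ/\delta_0$.
- For $L_k/2<|x|\le2L_k$, the site is $(k-1)$-regular, so $|\zeta|,|z_k|\le e_{k-1}$ by Eq. (12). This region is empty if $k=0$.
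- For $|x|>2L_k$, we have $z_k=0$ and $|\zeta|\le e_k$.

Summing over $x$ gives a bound $\eta_k$ on $\sum_x|\zeta-z_k|$, with $\sum_k\eta_k\le C/L_1\le\frac12$.

Now $\sum_xz_k(x)=1$, while $\sum_x\zeta(x)$ is an integer. The latter must therefore equal 1, so exactly one particle enters between $\lambda_-$ and $\lambda_+$. This holds for every admissible $\lambda_\pm$, which proves the lemma with $z_{k+1}=\zeta$. ∎

Since $z_0$ is the indicator of the origin, every level obtained by iterating Lemma 3 satisfies

$$\tfrac12\le z_k(0)\le\tfrac32,\qquad\sum_x|z_k(x)|\le\tfrac32.\tag{14}$$

### B. Lower bound on the compressibility

For $\mu\in\mathcal M$ there are an integer $m\ge0$ and a nonempty open set of $\theta_2$ for which $u_0+m$ changes sign as $\theta_1$ varies. By compactness there is $c_0>0$ such that, for each $\mu\in I$, the function $\theta_1\mapsto u_0+m$ reaches both $c_0$ and $-c_0$ for a set of $\theta_2$ of measure at least $c_0$. We assume $\delta_0\le c_0$ and $\sum_{k\ge0}1/L_{k+1}\le c_0/2$.

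**Proposition 2.** *Let $\ell\ge1$ and $h=r_\ell/100$. Assume (A$_k$) for $k\le\ell-2$ and (B$_k$) for $k\le\ell-1$, at every $\mu\in I$. Then Eq. (1) holds with $\kappa=c_0/(64K)$ whenever $\mu'-\mu\ge2h$.*

*Proof.* Fix $\mu\in I$. Let $\Theta$ be the set of phases for which

- shells $0,\dots,\ell-1$ are clear;
- each $\Lambda_k$ with $k\le\ell$ has a single level, with $|f_k|\le r_k/8$;
- $|f_\ell|\le h/2$.

*Step 1: the measure of $\Theta$.* Take a value of $\theta_2$ from the set above that is not $k$-bad for any $k<\ell$. Such values have measure at least $c_0/2$. We construct nested intervals $T_k$ of $\theta_1$ on which $\Lambda_k$ has a single level with range $[-r_k/8,r_k/8]$. The interval $T_0$ exists, with $f_0=u_0+m$.

On $T_k$ the interval $\Lambda_k$ is $k$-resonant. For $x$ in shell $k$, the interval $\Lambda_k(x)\subset W_k$ is disjoint from $\Lambda_k$. Since $\theta_2$ is not $k$-bad, shell $k$ is clear. Lemma 3 then gives a continuous function $f_{k+1}$ on $T_k$, within $r_k/100$ of $f_k$. The intermediate value theorem provides $T_{k+1}$.

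By Eq. (14), $|\partial f_\ell/\partial\theta_1|\le2K$. Thus $|f_\ell|\le h/2$ on a part of $T_\ell$ of length at least $h/(2K)$, and

$$|\Theta|\ge c_0h/(4K).\tag{15}$$

*Step 2: detuning the level.* For $\theta\in\Theta$, raise the potential at the origin by $s\in[0,4h]$. By induction on $k$, each $f_k(s)$ remains a single level. Indeed, Lemma 3 and Eq. (14) give it a slope in $[\frac12,\frac32]$, so $|f_k(s)|\le r_k/8+6h\le r_k/4$.

Write $DP(u)=P(u-h)+P(u+h)-2P(u)$. At $s=0$ we have $DP_{\Lambda_\ell}=h-|f_\ell|\ge h/2$. At $s=4h$ we have $f_\ell\ge3h/2$, so $DP_{\Lambda_\ell}=0$.

*Step 3: adding up the levels.* In a long chain $\Lambda$, let $X$ be the set of sites with $\theta+x\alpha\in\Theta$ and $\Lambda_\ell(x)\subset\Lambda$, where $\alpha=(\alpha_1,\alpha_2)$. Two sites of $X$ are more than $2L_\ell$ apart. Otherwise one would lie in a clear shell $k<\ell$ of the other, although it is not $k$-regular.

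For $\lambda\in\{0,\pm h\}$,

$$P_\Lambda(u-\lambda)-P_\Lambda(u-\lambda+4h\mathbf 1_X)=\sum_{x\in X}\int_0^{4h}ds\,\rho_\Lambda(x;u-\lambda+s\mathbf 1_X).$$

Replace each $\rho_\Lambda(x)$ by $\rho_{\Lambda_\ell(x)}(x)$. If $|f_\ell(s)-\lambda|\ge e^{-L_\ell/6}$, Eq. (13) bounds the error by $e^{-L_\ell/6}$. The remaining values of $s$ have measure at most $4e^{-L_\ell/6}$, and there the error is at most $R$.

After the replacement, each integral is the corresponding difference of $P_{\Lambda_\ell(x)}$. Step 2 therefore gives

$$DP_\Lambda(u)\ge DP_\Lambda(u+4h\mathbf 1_X)+|X|\big(h/2-Ce^{-L_\ell/6}\big)\ge|X|h/4 .$$

The last inequality uses $DP_\Lambda\ge0$, which holds in any potential by convexity. No information on the rest of the chain is needed.

Averaging over $\theta$ and using Eq. (15), we find

$$p(\mu+h)+p(\mu-h)-2p(\mu)\ge\frac{c_0h^2}{16K}.$$

Hence $n(\mu+h)-n(\mu-h)\ge c_0h/(16K)$ for every $\mu\in I$. Summing over consecutive intervals of length $2h$ proves the claim. ∎

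If (A$_k$) and (B$_k$) hold for all $k$, we may let $\ell\to\infty$. Propositions 1 and 2 then show that $I$ is a continuous BG.

## V. Resonances in a two-color potential

### A. Typical profiles

Varying the profile to control resonances is an idea used for one particle by Chan and by Chulaevsky [16]. It extends to interacting bosons because a constant shift of the potential on an interval moves all its addition energies rigidly.

**Lemma 4.** *Let $\alpha_2$ be Diophantine and $v_2=v_2^0+\varepsilon g$. Fix $K'$, choose $K$ accordingly, and let $\mathcal E$ be the event $\varepsilon\|g\|_{C^1}\le K'$. Let $L_1$ be large and $\varepsilon\ge\delta_1^{0.01}$. On $\mathcal E$, outside an event of probability at most $4\delta_1$, conditions (A$_k$) and (B$_k$) hold for all $k\ge1$, all $|\mu|\le K'$ and all $J\in(0,1]$.*

*Proof.* Fix $k\ge1$, write $L=L_k$ and $\delta=\delta_k$, and fix an integer $\nu\ge2\tau+10$.

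*Joint resonances.* Consider $l\le M$ intervals $S_i$ of at most $2L+1$ sites, each with its own fixed phases. Suppose that all the points at which they sample $v_2$ are at least $L^{-\nu}$ apart. We claim that, at fixed $\mu$ and $J$,

$${\rm Prob}\big(\mathcal E\text{ and }\Delta_{S_i}<3\delta\text{ for all }i\big)\le\delta^{0.98\,l}.\tag{16}$$

Let $Q=L^{\nu+1}$ and $\psi(\theta)=[\sin\pi Q\theta/(Q\sin\pi\theta)]^2$. The matrix $\psi(t-t')$, indexed by the sampling points, has unit diagonal and off-diagonal entries at most $1/(4L^2)$. Its inverse therefore has $\ell^\infty$ operator norm at most 2. Combining translates of $\psi$, we obtain trigonometric polynomials $\phi_i$ of degree below $Q$ and size at most $CL$. Each $\phi_i$ equals 1 on the points of $S_i$ and 0 on the other sampling points.

In the coordinates $(\xi_j,\xi_j')$, each $\phi_i$ has Euclidean norm at most $e^{C\ln^2L}$. Write $g=\sum_it_i\phi_i+g^\perp$, with $g^\perp$ orthogonal to all $\phi_i$ in these coordinates. The vector $(t_i)$ is independent of $g^\perp$. By Hadamard's inequality, its Gaussian density is at most $e^{Cl\ln^2L}$.

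The variable $t_i$ shifts the potential on $S_i$ by the constant $\varepsilon t_i$ and leaves the other intervals unchanged. While that potential is bounded by $K$, at most $R|S_i|$ addition energies cross zero, by Eq. (3). The event in Eq. (16) thus confines each $t_i$ to a set of length at most $CL\delta/\varepsilon$. This proves Eq. (16).

*Condition (A$_k$).* Put $\theta_1,\theta_2,\mu,J$ on a grid of spacing $\delta^{1.01}$. By Eq. (4), a $k$-resonant interval has $\Delta<3\delta$ at the nearest grid point. The Diophantine condition provides the separation needed in Eq. (16). There are at most $L^C$ choices of $M$ disjoint intervals in $W_k$. The failure probability is therefore at most $L^C\delta^{-4.04+0.98M}\le\delta$.

*Condition (B$_k$).* Call four values $\theta_2^{(1)},\dots,\theta_2^{(4)}$ *separated* if all points $\theta_2^{(i)}+x\alpha_2$, $x\in W_k$, are at least $L^{-\nu}$ apart. Suppose that a fixed separated quadruple is entirely $k$-bad for some common $\mu$ and $J$. Then eight intervals are resonant, while only six parameters are free: $\mu$, $J$ and four values of $\theta_1$. The grid argument bounds the probability of this event by $L^C\delta^{-6.06+7.84}\le\delta^{3/2}$.

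If (B$_k$) fails for some $\mu$ and $J$, the bad values have measure above $L^{-2}$. In building a separated quadruple, each chosen value excludes a set of measure at most $CL^{2-\nu}$. The separated bad quadruples thus have measure at least $L^{-8}/16$. By Fubini's theorem and Markov's inequality, the failure probability is at most $16L^8\delta^{3/2}\le\delta$.

Summing $2\delta_k$ over $k\ge1$ proves the lemma. ∎

*Proof of Theorem 1.* The bounds $4e^{-\sqrt{L_1}}$ are summable over $L_1$. Apply the Borel-Cantelli lemma for each integer $K'$. For almost every $g$, and any $K'$ that bounds $\varepsilon\|g\|_{C^1}$ and $I$, the conclusion of Lemma 4 holds for all large $L_1$.

Fix such an $L_1$, large enough for Sections III and IV. Set $\delta_0=\delta_1$ and $J_0=\delta_1/L_1^2$. A 0-resonant site is then a 1-resonant interval, so (A$_0$) and (B$_0$) follow from (A$_1$) and (B$_1$). Propositions 1 and 2 now apply for every $J<J_0$. ∎

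### B. Two cosines

For cosines the first scale can be made a power of $1/J$. Set $\delta_0=\sqrt J$ and $L_1=\lfloor J^{-b}\rfloor$, with $b>0$ small. Equation (8) then holds for small $J$. We allow a distortion of $v_2$ of $C^1$ norm at most $\delta_0$, which costs at most a factor 2 in $c_0$. A 0-resonant site $x$ satisfies

$$V_1\cos2\pi(\theta_1+x\alpha_1)+V_2\cos2\pi(\theta_2+x\alpha_2)+m-\mu=O(\delta_0)\tag{17}$$

for some $m\in\{0,\dots,K+1\}$.

We use Nazarov's form of Turán's lemma [17]. If $\Phi(t)=\sum_jc_je^{2\pi ijt}$ is nonzero and has at most $N\ge2$ nonzero terms, then

$$\big|\{t\in[0,1]:|\Phi(t)|\le s\}\big|\le C\Big(s\Big/\sum_j|c_j|\Big)^{1/(N-1)},\tag{18}$$

with an absolute constant $C$.

*Condition (B$_0$).* Let Eq. (17) hold at $x\ne x'$, with integers $m,m'$. Put $\varphi_i=2\pi(x'-x)\alpha_i$ and $Y=\mu-m-V_2\cos2\pi(\theta_2+x\alpha_2)$, and define $Y'$ likewise. The identity

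$$\cos^2t+\cos^2(t+\varphi)-2\cos t\cos(t+\varphi)\cos\varphi=\sin^2\varphi$$

eliminates $\theta_1$ and gives

$$Y^2+Y'^2-2YY'\cos\varphi_1-V_1^2\sin^2\varphi_1=O(\delta_0).$$

The left side is a trigonometric polynomial of degree 2 in $\theta_2$. Its leading coefficient has modulus

$$\tfrac12V_2^2\,|\cos\varphi_2-\cos\varphi_1|\ge cL_1^{-2\tau},$$

because $\alpha_1\pm\alpha_2$ are Diophantine. Apply Eq. (18) and sum over $x,x',m,m'$. The 0-bad values have measure at most $CL_1^2(\delta_0L_1^{2\tau})^{1/4}$. This is below $1/L_1$ for small $J$ if $b<1/(24+4\tau)$.

*Condition (A$_0$).* Among $M$ resonant sites, five share the same $m$. Call them $x_1,\dots,x_5$, and put $Z_i=e^{2\pi i\alpha_i}$. By Eq. (17), the matrix with rows

$$\big(1,\ Z_1^{x_j},\ Z_1^{-x_j},\ Z_2^{x_j},\ Z_2^{-x_j}\big)$$

maps a vector of norm at least $V_1/2$ to a vector of norm $O(\delta_0)$. Its determinant is therefore $O(\delta_0)$.

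This determinant is a Laurent polynomial in $Z_1,Z_2$ with integer coefficients and at most 120 terms. It is not identically zero, since at $(Z_1,Z_2)=(2,4)$ it is a generalized Vandermonde determinant with distinct positive bases.

Expand it in powers of $Z_1$. By Eq. (18), a chosen nonzero coefficient has modulus above $\sqrt s$ outside a set of $\alpha_2$ of measure $Cs^{1/238}$. Applying Eq. (18) again in $\alpha_1$ shows that $|\det|\le s$ on a set of frequency pairs of measure at most $Cs^{1/238}$.

Take $s=L^{-1666}$ and sum over the $O(L^5)$ quintuples in $[-3L,3L]$. The total measure is $O(L^{-2})$. Hence, for almost every frequency pair, all these determinants exceed $L^{-1666}$ in modulus once $L$ is large. For $b\le10^{-4}$ and small $J$ this contradicts the bound $O(\delta_0)$, and (A$_0$) follows.

*Proof of Theorem 2.* Take $c=b/3$. For part (a), apply Proposition 2 with $\ell=1$. It requires only (B$_0$), and $2h\le e^{-\sqrt{L_1}}\le\varepsilon$.

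For part (b), note that $\alpha_2$ and $\alpha_1\pm\alpha_2$ are Diophantine for almost every pair, and that $\varepsilon\ge\delta_1^{0.01}$ for small $J$. By Chebyshev's inequality, $\varepsilon\|g\|_{C^1}\le\delta_0$ except with probability $C\varepsilon^2/J$. On this event (A$_0$) and (B$_0$) hold, and Lemma 4 supplies all higher scales. The total failure probability is at most $C\varepsilon^2/J+4\delta_1\le\varepsilon$. Propositions 1 and 2 complete the proof. ∎

## VI. Summary and conclusions

Two periodic potentials suffice to produce a continuous BG in the softcore Bose-Hubbard chain. For a typical profile of the second color and small hopping, the IBI phases are absent from any given compact interval of $\mathcal M$, at all energy scales and in the thermodynamic limit. The ground state is compressible and has exponentially decaying coherence at every chemical potential in that interval.

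The role of the second color is to provide a second phase. With one phase, a level crosses the chemical potential at isolated points, and a single resonance can remove all of these crossings. With two phases the crossings form a curve, and the resonances of all scales together remove only a small part of it. The argument does not rely on the rare wide wells of a random potential.

For undistorted cosines our result is weaker. It bounds every plateau by $\exp(-J^{-c})$, but it neither excludes narrower ones nor establishes Eq. (2). We have also not optimized the threshold $J_0$, and we make no claim at the value $J/U=0.04$ simulated in Ref. [5].
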